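\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand\Z{\mathbb{Z}}
\newcommand\bH{\mathbb{H}}
\newcommand\gam{\Gamma}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Cusps and right-angled Artin groups of large girth]{Cusps, parity, and right-angled Artin groups of large girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koberda proved that the fundamental group of a finite volume hyperbolic $3$--manifold never embeds in a right-angled Artin group whose graph has girth at least five. We give a short proof by counting squares modulo two. Apart from the description of cusps and basic algebraic topology, it needs only the Flat Torus Theorem. Virtual fibering, splitting theorems and Bass--Serre theory are not used.
\end{abstract}

\maketitle

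\section{Introduction}

The right-angled Artin group $A(\gam)$ of a finite simplicial graph $\gam$ has one generator for each vertex, and one relation $vw=wv$ for each edge $\{v,w\}$; see~\cite{Charney}. We say that $\gam$ has \emph{girth at least five} if it has no cycle of length three or four. In particular, $\gam$ may be disconnected, or a forest.

By work of Agol~\cite{Agol} and Wise~\cite{Wise}, every finite volume hyperbolic $3$--manifold has a finite cover whose fundamental group embeds in some $A(\gam)$. Koberda~\cite{Koberda} found the following restriction on the graphs that can occur, and the purpose of this note is to prove it more simply.

\begin{thm}[Koberda]\label{thm:main}
If $\gam$ has girth at least five, then no subgroup of $A(\gam)$ is isomorphic to the fundamental group of a finite volume hyperbolic $3$--manifold.
\end{thm}

He deduced the answer to a question of Reid about the cycle $C_n$ of length $n$.

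\begin{cor}[Koberda]\label{cor:cycle}
For $n\geq 3$, no finite volume hyperbolic $3$--manifold group embeds in $A(C_n)$.
\end{cor}

The proof in~\cite{Koberda} passes to a fibered cover and uses Servatius' Centralizer Theorem to select a Bass--Serre tree for $A(\gam)$. An analysis of the minimal subtree of the fiber group then produces a cyclic splitting of a finite index subgroup, which contradicts a theorem of Belegradek.

Our proof has two steps. Each cusp subgroup preserves a flat plane in the square complex of $A(\gam)$. The cusp tori together bound the compact core of the manifold, so their squares cancel modulo two, and two of these planes must share a square (Lemma~\ref{lem:parity}). Reading edge labels from a corner of that square, one finds commuting elements in two different cusp subgroups (Lemma~\ref{lem:commute}), which is impossible.

Two observations are retained from~\cite{Koberda}: closed manifolds are excluded by dimension, and large girth forces a cusp subgroup to contain a conjugate of a power of a generator. Both are proved below. The description of flats that we use is standard. For the geometry of flats in two--dimensional right-angled Artin groups, and for the use of top--dimensional cycles to study them, see Bestvina--Kleiner--Sageev~\cite{BKS1,BKS2}.

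Known examples show that five cannot be lowered to four. If $\gam$ is the $1$--skeleton of the cube, then the right-angled Coxeter group on $\gam$ is the reflection group of the regular ideal octahedron. Its commutator subgroup is torsion--free, has finite index, and embeds in $A(\gam)$; see~\cite[\S 4.3]{CW}.

\section{Reduction to cusped manifolds, short cycles, and flats}

Let $M$ be a complete hyperbolic $3$--manifold of finite volume, and let $G=\pi_1(M)$. An embedding of $G$ restricts to an embedding of every subgroup, so we assume throughout that $M$ is orientable.

We recall the structure of the cusps~\cite{Thurston}. The manifold $M$ is the interior of a compact aspherical manifold $N$, whose boundary consists of $\pi_1$--injective tori $T_1,\ldots,T_k$, with $k\geq 0$. The corresponding subgroups $P_i\cong\Z^2$ are the $G$--stabilizers of points $\xi_i\in\partial\bH^3$ lying in distinct $G$--orbits, and a nontrivial element of $P_i$ fixes only $\xi_i$. The conjugates of the $P_i$ are the \emph{cusp subgroups} of $G$. Comparing fixed points gives two facts.
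\begin{enumerate}
\item[(a)] If $g\in G$ and $gP_ig^{-1}=P_1$, then $i=1$ and $g\in P_1$.
\item[(b)] Nontrivial elements of distinct cusp subgroups do not commute.
\end{enumerate}

Suppose that $\gam$ has no triangles, and let $X$ be the universal cover of the presentation complex of $A(\gam)$. This is a locally finite, two--dimensional CAT(0) square complex~\cite{Charney}. Its $1$--skeleton is the Cayley graph, so edges are labeled by vertices of $\gam$, and an edge path from $x$ to $y$ spells $x^{-1}y$. Opposite sides of a square have the same label, and the two labels of a square are adjacent in $\gam$.

If $G\leq A(\gam)$, then $Y=G\backslash X$ is an aspherical $2$--complex with fundamental group $G$. There is therefore a homotopy equivalence $f\colon N\to Y$ inducing the identity of $G$. In particular $H_3(N)=0$, so $N$ is not closed and $k\geq 1$. This already settles the two short cycles; compare~\cite[Lemma 2.3]{Koberda}.

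\begin{lemma}\label{lem:short}
Neither $A(C_3)=\Z^3$ nor $A(C_4)=F_2\times F_2$ contains $G$.
\end{lemma}

\begin{proof}
The group $G$ is nonabelian, which excludes $\Z^3$. If $G\leq F_2\times F_2$, then $k\geq 1$, and by (a) there are distinct cusp subgroups $P$ and $Q$. Each has cyclic image in both factors, and so meets both factors nontrivially. But $P\cap(F_2\times 1)$ commutes with $Q\cap(1\times F_2)$, contrary to (b).
\end{proof}

Since $A(\gam)$ acts properly and cocompactly on $X$, it acts by semisimple isometries, and the Flat Torus Theorem applies~\cite[II.6.10 and II.7.1]{BH}.

\begin{thm}[Flat Torus Theorem]\label{thm:flat}
Every subgroup $P\cong\Z^2$ of $A(\gam)$ preserves an isometrically embedded Euclidean plane $E\subseteq X$, and acts on it as a lattice of translations.
\end{thm}

We call such a plane a \emph{flat for $P$}. It is a subcomplex of $X$. Indeed, the intersection of $E$ with an open square is closed in that open square, and is also open in it by invariance of domain. So $E$ contains every square whose interior it meets. The union of these squares is closed, and it is dense in $E$ because a graph contains no disk.

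Thus $E$ is tiled edge to edge by unit squares, and is a copy of the usual square grid. The group $P$ has finite index in the translation group of this grid, so it contains nontrivial translations in both grid directions.

\section{Flats that share a square}

The first step uses only that $X$ is two--dimensional.

\begin{lemma}\label{lem:parity}
Suppose that $\gam$ has no triangles and that $G\leq A(\gam)$. Then there are two distinct cusp subgroups of $G$ with flats that share a square.
\end{lemma}

\begin{proof}
We use homology with coefficients in $\Z/2\Z$. Choose a flat $E_i$ for each $P_i$. The torus $S_i=P_i\backslash E_i$ has finitely many squares; let $z_i$ be the cellular $2$--cycle in $Y$ which is the sum of their images.

The map $f|_{T_i}$ lifts to the cover $P_i\backslash X$ of $Y$. This lift and the inclusion $S_i\subseteq P_i\backslash X$ induce isomorphisms of fundamental groups, so they are homotopy equivalences. Both tori therefore represent the unique nonzero class in $H_2(P_i\backslash X)$, and so $[z_i]=f_*[T_i]$. Hence
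\[
[z_1+\cdots+z_k]=f_*[\partial N]=0.
\]
As $Y$ has no $3$--cells, the chain $z_1+\cdots+z_k$ is itself zero. That is, every square of $Y$ is the image of an even number of squares of $S_1\sqcup\cdots\sqcup S_k$.

Now take any square $s$ of $E_1$. It determines a square of $S_1$, and some other square of $S_1\sqcup\cdots\sqcup S_k$ has the same image in $Y$. Lift this other square to a square $s'$ of the relevant $E_i$. Then $s=gs'$ for some $g\in G$. We cannot have both $i=1$ and $g\in P_1$, since $s$ and $s'$ would then determine the same square of $S_1$. By (a), the cusp subgroups $P_1$ and $gP_ig^{-1}$ are distinct, and their flats $E_1$ and $gE_i$ both contain $s$.
\end{proof}

The second step concerns $A(\gam)$ alone.

\begin{lemma}\label{lem:commute}
Suppose that $\gam$ has girth at least five. Let $P,Q\leq A(\gam)$ be copies of $\Z^2$, with flats $E$ and $E'$ that share a square $s$. Then some nontrivial element of $P$ commutes with some nontrivial element of $Q$.
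\end{lemma}

\begin{proof}
Call the two directions of $s$ horizontal and vertical, and extend these names to both grids. Within either grid, every horizontal label is adjacent in $\gam$ to every vertical label, because each column crosses each row in a square.

If $E$ had two horizontal labels and two vertical labels, they would form a $4$--cycle in $\gam$. Exchanging the two directions if necessary, we may assume that $E$ has a single horizontal label $v$. Since $s\subseteq E'$, the vertex $v$ is also a horizontal label of $E'$, so it commutes with every vertical label of $E'$.

Let $x$ be a corner of $s$. Choose a nontrivial $a\in P$ translating $E$ horizontally, and a nontrivial $b\in Q$ translating $E'$ vertically. The horizontal path in $E$ from $x$ to $ax$ shows that $x^{-1}ax$ is a power of $v$. The vertical path in $E'$ from $x$ to $bx$ shows that $x^{-1}bx$ is a word in the vertical labels of $E'$. So $a$ and $b$ commute.
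\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:cycle}]
If $\gam$ has girth at least five and $G\leq A(\gam)$, then Lemmas~\ref{lem:parity} and~\ref{lem:commute} give commuting nontrivial elements of distinct cusp subgroups. This contradicts (b) and proves the theorem. The corollary follows from the theorem when $n\geq 5$, and from Lemma~\ref{lem:short} when $n=3,4$.
\end{proof}

\section*{AI disclosure}
The proof and the text of this note were produced by Claude, an AI system.

\end{document}
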